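\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\Var}{\operatorname{Var}}

\title[Nodal area variance on $\T^3$]{Random waves on $\T^3$: a short proof of the nodal area variance asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benatar and Maffucci found the asymptotic variance of the nodal area of arithmetic random waves on $\T^3$. We give a short proof of their theorem, with twice the power saving in the error term. Lattice point correlations of length six are bounded by reduction modulo one prime, without incidence geometry, and those of length four by counting rectangular boxes. The singular set is replaced by one integration by parts, and the leading constant is read off from one quartic polynomial.
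\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nodal area of toral eigenfunctions}
The non-zero eigenvalues of $-\Delta$ on $\T^3=\R^3/\Z^3$ are the numbers $E=4\pi^2m$, where $m\geq1$ is a sum of three squares. Put
\[
\cE=\{\mu\in\Z^3:\|\mu\|^2=m\},\qquad \cN=|\cE|,\qquad e(t)=e^{2\pi it}.
\]
The eigenspace of $E$ is spanned by the $\cN$ functions $e(\mu\cdot x)$ with $\mu\in\cE$. The {\bf nodal area} $\cA$ of a real eigenfunction is the two-dimensional measure of its zero set.

We call $m$ {\em admissible} if $m\not\equiv0,4,7\pmod 8$. By classical results of Gauss and Siegel (see \cite[Section 1]{BSR}), admissible $m$ satisfy
\begin{equation}\label{size}
m^{1/2-o(1)}\ll\cN\ll m^{1/2+o(1)},
\end{equation}
and the upper bound holds for all $m$.

\subsection{The random model}
The {\em arithmetic random wave} of eigenvalue $E$ is
\[
F(x)=\frac1{\sqrt{\cN}}\sum_{\mu\in\cE}a_\mu e(\mu\cdot x).
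\]
Here $a_{-\mu}=\overline{a_\mu}$, and the coefficients attached to distinct pairs $\pm\mu$ are independent standard complex Gaussians. Thus $F$ is a real stationary Gaussian field with covariance function
\[
r(x)=\EE[F(x)F(0)]=\frac1{\cN}\sum_{\mu\in\cE}e(\mu\cdot x).
\]
From now on $\cA$ denotes the nodal area of $F$.

\subsection{Prior work}
Rudnick and Wigman \cite{RW} computed the expected nodal volume in every dimension and gave an integral formula for its second moment. Krishnapur, Kurlberg and Wigman \cite{KKW} found the asymptotic variance on $\T^2$. It has order $m/\cN^2$, because the term of order $m/\cN$ cancels, as in Berry's work \cite{Berry}.

The case of $\T^3$ is due to Benatar and Maffucci \cite[Theorem 1.2]{BM}, who proved that, for admissible $m\to\infty$,
\begin{equation}\label{BMthm}
\Var(\cA)=\frac m{\cN^2}\left[\frac{32}{375}+O\big(\cN^{-1/14+o(1)}\big)\right].
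\end{equation}
Their proof removes from the torus a union of singular cubes, following \cite{ORW,KKW}. On the rest it expands the two-point function into eleven terms, which are integrated separately. The error is controlled by two bounds for additive relations in $\cE$. One of these requires a quantitative form of the incidence theorem of Fox, Pach, Sheffer, Suk and Zahl \cite{FPSSZ}, proved by polynomial partitioning.

Cammarota \cite{Cam} then found the limit law of $\cA$ by the Wiener chaos method of \cite{MPRW}, and Notarnicola \cite{Not} treated several independent waves. Both papers rely on the arithmetic of \cite{BM}. Simpler forms of the chaos expansion of nodal volumes are given in \cite{MRT,ST}. Mudgal \cite{Mud} improved the bounds of \cite{BM} for relations of length five and of length at least seven. For length six he obtains the same exponent, from the same incidence theorem.

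\subsection{Statement of results}
We prove \eqref{BMthm} with a smaller error term.

\begin{thm}\label{main}
As $m\to\infty$ with $m\not\equiv0,4,7\pmod8$,
\[
\Var(\cA)=\frac m{\cN^2}\left[\frac{32}{375}+O\big(\cN^{-1/7+o(1)}\big)\right].
\]
\end{thm}

As in \cite{BM}, the proof has an analytic half and an arithmetic half, which meet in the following quantities.

\begin{defin}
The set of {\bf $\ell$-correlations} is
\[
\cC(\ell)=\{(\mu_1,\dots,\mu_\ell)\in\cE^\ell:\mu_1+\dots+\mu_\ell=0\}.
\]
The set $\cX(4)$ of {\bf non-degenerate} $4$-correlations consists of those in which no two entries have sum zero. We also write $\theta_\mu=\mu/\sqrt m=(\theta_{\mu,1},\theta_{\mu,2},\theta_{\mu,3})$ and
\[
\delta_m=\frac1{\cN}\sum_{\mu\in\cE}\theta_{\mu,1}^4-\frac15 .
\]
\end{defin}

\begin{prop}[Arithmetic formula]\label{formula}
As $\cN\to\infty$,
\[
\Var(\cA)=\frac m{\cN^2}\left[\frac{32}{375}+\frac{36}5\delta_m^2+O\left(\frac{|\cX(4)|}{\cN^2}+\frac{|\cC(6)|}{\cN^4}\right)\right].
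\]
\end{prop}

\begin{thm}\label{four}
We have $|\cX(4)|\ll m^{5/6+o(1)}$.
\end{thm}

\begin{thm}\label{six}
We have $|\cC(6)|\ll m^{11/6+o(1)}$.
\end{thm}

For admissible $m$ these bounds are $\cN^{5/3+o(1)}$ and $\cN^{11/3+o(1)}$. The first improves the exponent $7/4$ of \cite[Theorem 1.6]{BM}. The second is \cite[Theorem 1.7]{BM}, for which we give a different proof.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{size} and Theorems \ref{four} and \ref{six}, the error term in Proposition \ref{formula} is $O(\cN^{-1/3+o(1)})$. The equidistribution estimate \eqref{duke} below gives $\delta_m^2\ll\cN^{-1/7+o(1)}$.
\end{proof}

\subsection{Outline of the paper}
Section \ref{lattice} collects facts about lattice points, and Section \ref{correlations} proves the two correlation bounds. A non-degenerate $4$-correlation determines a rectangular box with integer volume, and the possible shapes of the box are counted with the divisor bound. For $6$-correlations we split $\cE$ into residue classes modulo a prime $p\asymp m^{1/6}$ and apply the Cauchy--Schwarz inequality twice.

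Section \ref{kacrice} recalls the Kac--Rice formulas, and Section \ref{variance} proves Proposition \ref{formula}. The equation $\Delta r=-Er$ controls the singularity of the two-point function, so no part of the torus has to be removed. We expand that function in terms of the {\em unconditioned} covariance of $(F,\nabla F)$. Its Taylor coefficients then factor, and each homogeneous term integrates to a sum of squares. The short computation that remains is in Section \ref{leading}.

Four standard results are quoted: the estimate \eqref{size}, the Venkov--Pall bound, the equidistribution of lattice points on spheres, and the Kac--Rice formulas. All four are also quoted in \cite{BM}, the second in a special case which would suffice for Theorem \ref{main} (see the remark in Section \ref{foursec}). No result proved in \cite{BM} is used.

\medskip
{\bf Notation.} Both $f\ll g$ and $f=O(g)$ mean $|f|\le Cg$ with $C$ absolute. A bound with $o(1)$ in the exponent holds with any $\varepsilon>0$ in its place, and $C$ may then depend on $\varepsilon$. We use the divisor bound $d(k)\ll k^{o(1)}$ freely. Vectors and matrices carry the Euclidean norm $\|\cdot\|$ of their entries. Integrals with no stated domain are over $\T^3$.

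\section{Lattice points on spheres}\label{lattice}

\subsection{Counting pairs of lattice points}
For positive integers $D$ and $k$,
\begin{equation}\label{binary}
\#\{(x,y)\in\Z^2:x^2+Dy^2=k\}\le6\,d(k).
\end{equation}
Indeed, the ring of integers of $\mathbb Q(\sqrt{-D})$ has at most $d(k)$ ideals of norm $k$ and at most six units. The following consequence is well known.

\begin{lemma}\label{circle}
A vector $\tau\ne0$ has $O(m^{o(1)})$ representations $\tau=\mu+\nu$ with $\mu,\nu\in\cE$. In particular $|\cC(4)|\ll m^{1+o(1)}$.
\end{lemma}

\begin{proof}
We may assume $\tau\in\Z^3$ and $\|\tau\|^2<4m$, since otherwise there is at most one representation. The vector $w=\mu-\nu$ is orthogonal to $\tau$, and $\|w\|^2=4m-\|\tau\|^2$. Fix a standard basis vector $b$ not parallel to $\tau$. The integers $x=w\cdot(\tau\times b)$ and $y=w\cdot b$ determine $w$. Since $x^2$ is the Gram determinant of $w,\tau,b$,
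\[
x^2+\|\tau\|^2y^2=(4m-\|\tau\|^2)\|\tau\times b\|^2,
\]
and \eqref{binary} applies. Separating the cases $\mu_1+\mu_2=0$ and $\mu_1+\mu_2\neq0$ now gives $|\cC(4)|\ll\cN^2m^{o(1)}$.
\end{proof}

We also need the classical bound for representations of a binary quadratic form by the sum of three squares. A modern proof is in \cite[Proposition 3.4 and Appendix A]{ELMV}.

\begin{thm}[Venkov \cite{Ven}, Pall \cite{Pall}]\label{pall}
Let $\alpha,\beta,\kappa$ be integers with $\alpha>0$ and $\alpha\beta>\kappa^2$, and let $h^2$ be the largest square dividing $\gcd(\alpha,\beta,\kappa)$. Then
\[
\#\{(x,y)\in\Z^3\times\Z^3:\|x\|^2=\alpha,\ \|y\|^2=\beta,\ x\cdot y=\kappa\}\ll h\,(\alpha\beta)^{o(1)}.
\]
\end{thm}

\subsection{Angular distribution}
Let $g$ be a fixed smooth function on the unit sphere. For admissible $m$, the average of $g(\theta_\mu)$ over $\cE$ differs from the spherical mean of $g$ by $O_g(m^{-1/28+o(1)})$. This is the equidistribution theorem of Duke and Golubeva--Fomenko \cite{Duke,DSP,GF}, in the form given in \cite[Lemma 8]{PSB}. We use it only for $g(\theta)=\theta_1^4$, whose mean is $1/5$:
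\begin{equation}\label{duke}
\delta_m\ll m^{-1/28+o(1)}.
\end{equation}

The set $\cE$ is invariant under permutations and sign changes of the coordinates. Hence a monomial in $\theta_\mu$ with an odd exponent has average zero, and
\begin{equation}\label{second}
\frac1{\cN}\sum_{\mu\in\cE}\theta_\mu\theta_\mu^t=\frac13I_3.
\end{equation}

\begin{lemma}\label{angles}
We have
\[
\frac1{\cN^2}\sum_{\mu,\nu\in\cE}\big(1-3(\theta_\mu\cdot\theta_\nu)^2\big)^2=\frac45+\frac{135}2\delta_m^2.
\]
\end{lemma}

\begin{proof}
By \eqref{second}, the average of $(\theta_\mu\cdot\theta_\nu)^2$ is $1/3$. The average of $\theta_{\mu,j}^4$ is $\frac15+\delta_m$. As $\|\theta_\mu\|^4=1$, that of $\theta_{\mu,j}^2\theta_{\mu,k}^2$ for $j\neq k$ is $\frac1{15}-\frac12\delta_m$. By the multinomial theorem, the average of $(\theta_\mu\cdot\theta_\nu)^4$ is therefore
\[
3\Big(\frac15+\delta_m\Big)^2+18\Big(\frac1{15}-\frac{\delta_m}2\Big)^2=\frac15+\frac{15}2\delta_m^2 .
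\]
Expanding the square gives the claim.
\end{proof}

\section{The proof of Theorems \ref{four} and \ref{six}}\label{correlations}

\subsection{Correlations of length four}\label{foursec}
Let $S(n)$ be the number of triples $(A,B,C)$ of positive integers such that $A+B+C=n$ and $ABC$ is a square.

\begin{prop}\label{shapes}
We have $S(n)\ll n^{5/6+o(1)}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{four} assuming Proposition \ref{shapes}]
To $(\mu_1,\dots,\mu_4)\in\cX(4)$ attach the non-zero integer vectors
\[
a=\mu_1+\mu_2,\qquad b=\mu_1+\mu_3,\qquad c=\mu_1+\mu_4 .
\]
They determine the correlation, because $a+b+c=2\mu_1$. They are pairwise orthogonal: for example, $2a\cdot b=\|\mu_1+\mu_2+\mu_3\|^2-m=0$. So their squared lengths $A,B,C$ satisfy
\[
A+B+C=4m,\qquad ABC=\det(a,b,c)^2 .
\]

Fix $(A,B,C)$, and let $h^2$ be the largest square dividing $\gcd(A,B,C)$. The independent vectors $a+b$ and $b+c$ have squared lengths $A+B$ and $B+C$, and inner product $B$. By Theorem \ref{pall} there are $O(hm^{o(1)})$ possibilities for this pair. Each pair comes from at most two triples $(a,b,c)$, since two such triples differ by an orthogonal map that fixes a plane pointwise. Finally, $h^{-2}(A,B,C)$ is counted by $S(4m/h^2)$. Hence
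\[
|\cX(4)|\ll m^{o(1)}\sum_{h^2\mid4m}h\,S(4m/h^2)\ll m^{5/6+o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{shapes}]
Every prime has odd exponent in none or in exactly two of $A,B,C$. So we may write $A=vwx^2$, $B=uwy^2$, $C=uvz^2$, and it suffices to count the solutions in positive integers of
\begin{equation}\label{box}
vwx^2+uwy^2+uvz^2=n.
\end{equation}
By symmetry we assume $u\le v\le w$.

Suppose first that $uv\le n^{2/3}$. The number of choices for $(u,v,z)$ is at most
\[
\sum_{k\le n^{2/3}}d(k)\sqrt{n/k}\ll n^{5/6+o(1)}.
\]
Given these, $w$ is a divisor of $n-uvz^2>0$, and then $(vx)^2+uvy^2=v(n-uvz^2)/w$. By \eqref{binary} there are $O(n^{o(1)})$ choices for $(w,x,y)$.

Suppose next that $uv>n^{2/3}$, so that $vw>n^{2/3}$. Since $uvwxyz=\sqrt{ABC}\le n^{3/2}$, we have $uxyz\le n^{5/6}$. This leaves $O(n^{5/6+o(1)})$ choices for $(u,x,y,z)$. Given these, \eqref{box} can be written as
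\[
(vx^2+uy^2)(wx^2+uz^2)=nx^2+(uyz)^2,
\]
and the divisor bound leaves $O(n^{o(1)})$ choices for $(v,w)$.
\end{proof}

\noindent{\bf Remark.} For Theorem \ref{main} alone, the case $\alpha=\beta=m$ of Theorem \ref{pall} is enough. Together with Lemma \ref{circle}, it shows that each of the at most $S(4m)$ values of $A$ accounts for $O(\gcd(A,m)^{1/2}m^{o(1)})$ elements of $\cX(4)$. Since $\sum_{A\le4m}\gcd(A,m)\le4m\,d(m)$, Cauchy--Schwarz gives $|\cX(4)|\ll m^{11/12+o(1)}$, which is sufficient.

\subsection{Correlations of length six}
Here residue classes take the place of the cells in an incidence argument. Splitting a mean value modulo a prime goes back to Linnik \cite{Lin}; for a recent use of residue classes on lattice circles see \cite{XZ}. Step 2 below is the usual argument for $L^4$ extension estimates over finite fields (compare \cite{MT}), and Step 3 is a form of Linnik's basic lemma (see \cite{EMV}).

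\begin{proof}[Proof of Theorem \ref{six}]
Assume $m\ge64$. By Bertrand's postulate, $(m^{1/6},64m^{1/6}]$ contains six primes. Their product exceeds $m$, so we may fix an odd prime $p\nmid m$ in this interval. For $\xi\in\Fp^3$ let $\cE_\xi$ be the set of $\mu\in\cE$ that reduce to $\xi$, and put $n(\xi)=|\cE_\xi|$. This set is empty unless $\xi\cdot\xi=m$ in $\Fp$, an equation with at most $2p^2$ solutions. Define
\[
L=\sum_\xi n(\xi)^2,\qquad M=\#\{(\mu_1,\dots,\mu_4)\in\cE^4:\mu_1+\dots+\mu_4\equiv0\bmod p\}.
\]

{\em Step 1: reduction to $M$.} Put $f_\xi(x)=\sum_{\mu\in\cE_\xi}e(\mu\cdot x)$. The sum $f=\sum_\xi f_\xi=\cN r$ is real, and by Cauchy--Schwarz
\[
|\cC(6)|=\int f^6\le2p^2\sum_\xi\int|f_\xi|^2f^4 .
\]
The last sum counts the solutions in $\cE$ of
\[
\mu_1+\dots+\mu_4=\nu-\mu,\qquad \mu\equiv\nu\bmod p.
\]
There are $\cN|\cC(4)|$ solutions with $\mu=\nu$. In any other solution, $(\mu_1,\dots,\mu_4)$ is counted by $M$ and has non-zero sum, so Lemma \ref{circle} leaves $O(m^{o(1)})$ choices for $(\nu,-\mu)$. Thus
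\begin{equation}\label{step1}
|\cC(6)|\ll m^{o(1)}p^2\big(m^{3/2}+M\big).
\end{equation}

{\em Step 2: reduction to $L$.} Since $\cE=-\cE$,
\[
M=\sum_{\sigma\in\Fp^3}\Big(\sum_\xi n(\xi)n(\sigma-\xi)\Big)^2,
\]
and the term $\sigma=0$ equals $L^2$. For $\sigma\ne0$, the inner sum is supported on the zeros of $\xi\cdot\xi-m$ in the affine plane $2\sigma\cdot\xi=\sigma\cdot\sigma$. A non-degenerate ternary quadratic form cannot vanish on a two-dimensional subspace. So this polynomial has degree exactly two on the plane, and has at most $2p$ zeros there. By Cauchy--Schwarz,
\begin{equation}\label{step2}
M\le L^2+2p\sum_{\sigma,\xi}n(\xi)^2n(\sigma-\xi)^2=(2p+1)L^2.
\end{equation}

{\em Step 3: the bound for $L$.} The number $L$ counts pairs $\mu\equiv\nu\bmod p$ in $\cE$. For such a pair, $p^2$ divides $\|\mu-\nu\|^2=2(m-\mu\cdot\nu)$. Unless $\nu=\pm\mu$, we therefore have $\mu\cdot\nu=m-kp^2$ with $0<k<2m/p^2$. Since $\gcd(m,m-kp^2)=\gcd(m,k)$, Theorem \ref{pall} gives
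\[
L\ll\cN+m^{o(1)}\sum_{h^2\mid m}h\cdot\frac{m}{h^2p^2}\ll m^{2/3+o(1)}.
\]
Now \eqref{step2} gives $M\ll m^{3/2+o(1)}$, and \eqref{step1} gives $|\cC(6)|\ll m^{11/6+o(1)}$.
\end{proof}

\section{Kac--Rice formulas}\label{kacrice}

Put $\lambda=\sqrt{E/3}$ and $W=\nabla F/\lambda$. The $\R^4$-valued field $Z=(F,W)$ is
\[
Z(x)=\frac1{\sqrt{\cN}}\sum_{\mu\in\cE}a_\mu e(\mu\cdot x)v_\mu,\qquad v_\mu=(1,i\sqrt3\,\theta_\mu)\in\C^4 .
\]
Viewing these vectors as columns, its covariance is the real $4\times4$ matrix
\begin{equation}\label{Gamma}
\Gamma(x)=\EE[Z(x)Z(0)^t]=\frac1{\cN}\sum_{\mu\in\cE}e(\mu\cdot x)\,v_\mu\overline{v_\mu}^{\,t}.
\end{equation}
Each entry of $\Gamma$, including $r$, has Fourier coefficients of modulus at most $3/\cN$. By orthogonality,
\begin{equation}\label{sixth}
\int r^6\le\int\|\Gamma\|^6\ll\frac{|\cC(6)|}{\cN^6}.
\end{equation}
By \eqref{second} we have $\Gamma(0)=I_4$, so the components of $Z(x)$ are orthonormal random variables. Their covariances with $F(0)$ form the vector $(r,\nabla r/\lambda)$, and Bessel's inequality gives
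\begin{equation}\label{bessel}
\|\nabla r\|^2\le\lambda^2(1-r^2).
\end{equation}

At points where $|r(x)|<1$, which is almost everywhere, the (scaled) {\bf two-point function} is
\[
K_2(x)=\frac{\EE\big[\,\|W(x)\|\,\|W(0)\|\ \big|\ F(x)=F(0)=0\,\big]}{2\pi\sqrt{1-r(x)^2}}.
\]
The Kac--Rice formulas state that $\EE[\cA]=2\lambda/\pi$ and $\EE[\cA^2]=\lambda^2\int K_2$. For this model and all sufficiently large $\cN$, they are proved in \cite[Proposition 4.1 and Section 5]{RW}. Hence
\begin{equation}\label{KR}
\Var(\cA)=\frac{16m}3\int\Big(\frac{\pi^2}4K_2-1\Big).
\end{equation}
Conditioning on $F(x)=F(0)=0$ keeps the components of $W$ centred and does not increase their variances. By Cauchy--Schwarz,
\begin{equation}\label{crude}
0\le K_2\le\frac3{2\pi\sqrt{1-r^2}}\ll1+\frac{r^8}{\sqrt{1-r^2}} .
\end{equation}

\section{Proof of Proposition \ref{formula}}\label{variance}

\subsection{The singularity of $K_2$}
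The next inequality does the work of the singular set of \cite{ORW,KKW,BM}.

\begin{lemma}\label{parts}
We have
\[
\int\frac{r^8}{\sqrt{1-r^2}}\le\frac72\int r^6 .
\]
\end{lemma}

\begin{proof}
Let $c>1$. Multiply the equation $3\lambda^2r=-\Delta r$ by $r^7(c-r^2)^{-1/2}$ and integrate by parts. Since $\|\nabla r\|^2\le\lambda^2(c-r^2)$ by \eqref{bessel}, we get
\[
3\int\frac{r^8}{\sqrt{c-r^2}}
=\int\left(\frac{7r^6}{(c-r^2)^{1/2}}+\frac{r^8}{(c-r^2)^{3/2}}\right)\frac{\|\nabla r\|^2}{\lambda^2}
\le7\sqrt c\int r^6+\int\frac{r^8}{\sqrt{c-r^2}} .
\]
Subtract the last integral from both sides and let $c\downarrow1$, using monotone convergence.
\end{proof}

\subsection{An expansion of $K_2$ on the whole torus}
Let $\gamma$ be the standard Gaussian density on $\R^4=\R\times\R^3$, and define
\begin{equation}\label{Psi}
\Psi(s,u)=\frac\pi2\int_{\R^3}\|w\|\,\gamma(s,w+u)\,dw,\qquad(s,u)\in\R\times\R^3 .
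\end{equation}
A standard Gaussian vector in $\R^3$ has mean length $\sqrt{8/\pi}$, so $\Psi(0)=1$. Let $T_q$ be the $q$-th derivative of $\Psi$ at the origin. It is a symmetric $q$-linear form with real coefficients $T_{j_1\dots j_q}=\partial_{j_1}\cdots\partial_{j_q}\Psi(0)$, and we extend it multilinearly to $\C^4$. For a $4\times4$ matrix $G$ put
\[
P_q(G)=\frac1{q!}\sum_{\substack{j_1,\dots,j_q\\k_1,\dots,k_q}}T_{j_1\dots j_q}T_{k_1\dots k_q}\,G_{j_1k_1}\cdots G_{j_qk_q}.
\]

\begin{prop}\label{expansion}
At every point of $\T^3$ where $|r|<1$,
\[
\frac{\pi^2}4K_2=1+P_2(\Gamma)+P_4(\Gamma)+O\left(\|\Gamma\|^6+\frac{r^8}{\sqrt{1-r^2}}\right).
\]
\end{prop}

\begin{proof}
If $\|\Gamma\|>1/2$, then $1$, $P_2(\Gamma)$ and $P_4(\Gamma)$ are all $O(\|\Gamma\|^6)$, and the claim follows from \eqref{crude}. Assume then that $\|\Gamma\|\le1/2$.

For a real matrix $G$ with $\|G\|<1$, let $\varphi_G(z,z')$ be the centred Gaussian density on $\R^4\times\R^4$ with the positive definite covariance $\left(\begin{smallmatrix}I_4&G\\G^t&I_4\end{smallmatrix}\right)$. By the definition of $K_2$ we have $\frac{\pi^2}4K_2=\Phi(\Gamma)$, where
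\[
\Phi(G)=\frac{\pi^2}4\iint_{\R^3\times\R^3}\|w\|\,\|w'\|\,\varphi_G\big((0,w),(0,w')\big)\,dw\,dw' .
\]
The function $\Phi$ does not depend on $m$. It is even, as the substitution $w'\mapsto-w'$ shows. It is smooth and may be differentiated under the integral sign, because every derivative of $\varphi_G$ has Gaussian decay, locally uniformly in $G$.

The characteristic function of $\varphi_G$ is $\exp(-\frac12\|\xi\|^2-\frac12\|\xi'\|^2-\xi^tG\xi')$. Fourier inversion gives Plackett's identity \cite{Pla},
\[
\frac{\partial\varphi_G}{\partial G_{jk}}=\frac{\partial^2\varphi_G}{\partial z_j\,\partial z'_k}.
\]
Apply it $q$ times and set $G=0$. Since $\varphi_0(z,z')=\gamma(z)\gamma(z')$, the double integral factors:
\[
\frac{\partial^q\Phi}{\partial G_{j_1k_1}\cdots\partial G_{j_qk_q}}(0)=T_{j_1\dots j_q}T_{k_1\dots k_q}.
\]
As $\Phi$ is even and $\Phi(0)=1$, Taylor's theorem yields $\Phi(G)=1+P_2(G)+P_4(G)+O(\|G\|^6)$ for $\|G\|\le1/2$.
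\end{proof}

Only the following values of $T_2$ and $T_4$ are needed. They are computed in Section \ref{leading}.

\begin{lemma}\label{values}
For all $\mu,\nu\in\cE$,
\[
T_2(v_\mu,v_{-\mu})=0,\qquad T_4(v_\mu,v_{-\mu},v_\nu,v_{-\nu})=\frac25\big(1-3(\theta_\mu\cdot\theta_\nu)^2\big).
\]
\end{lemma}

\subsection{Integrating the expansion}

\begin{proof}[Proof of Proposition \ref{formula}]
Insert Proposition \ref{expansion} into \eqref{KR}. By Lemma \ref{parts} and \eqref{sixth},
\begin{equation}\label{almost}
\Var(\cA)=\frac{16m}3\left[\int P_2(\Gamma)+\int P_4(\Gamma)+O\left(\frac{|\cC(6)|}{\cN^6}\right)\right].
\end{equation}
Substituting \eqref{Gamma} into the definition of $P_q$ and using orthogonality, we find
\begin{equation}\label{squares}
\int P_q(\Gamma)=\frac1{q!\,\cN^q}\sum_{(\mu_1,\dots,\mu_q)\in\cC(q)}\big|T_q(v_{\mu_1},\dots,v_{\mu_q})\big|^2 .
\end{equation}
For $q=2$ every summand vanishes, by Lemma \ref{values}.

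For $q=4$ the summands are bounded and symmetric in the $\mu_j$. The set $\cC(4)\setminus\cX(4)$ is the union of three families, one for each way of splitting four entries into two antipodal pairs. Any two of the families share $\cN$ tuples. By Lemmas \ref{values} and \ref{angles},
\[
\int P_4(\Gamma)=\frac3{24\,\cN^2}\cdot\frac4{25}\left(\frac45+\frac{135}2\delta_m^2\right)+O\left(\frac{\cN+|\cX(4)|}{\cN^4}\right).
\]
Multiplied by $16m/3$, the main term becomes $\frac m{\cN^2}\big(\frac{32}{375}+\frac{36}5\delta_m^2\big)$. The error $O(\cN^{-3})$ is absorbed by the one in \eqref{almost}, because $|\cC(6)|\ge\cN^3$.
\end{proof}

\noindent{\bf Remark.} The identity $T_2(v_\mu,v_{-\mu})=0$ is the arithmetic Berry cancellation. Up to the factor $16m/3$, the quantity \eqref{squares} is the variance of the $q$-th Wiener chaos component of $\cA$, studied in \cite{Cam} after \cite{MPRW}. The proof does not use this interpretation.

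\section{The leading term: proof of Lemma \ref{values}}\label{leading}

\begin{proof}[Proof of Lemma \ref{values}]
In \eqref{Psi} write $\gamma(s,w+u)=e^{-(s^2+\|u\|^2)/2}e^{-u\cdot w}\gamma(0,w)$. The mean of $e^{-u\cdot w}$ over the sphere $\|w\|=\rho$ is
\[
\frac{\sinh(\rho\|u\|)}{\rho\|u\|}=1+\frac{\rho^2\|u\|^2}6+\frac{\rho^4\|u\|^4}{120}+\cdots .
\]
The integrals $\int_0^\infty\rho^ke^{-\rho^2/2}d\rho$ for $k=3,5,7$ are in the ratio $1:4:24$. Since $\Psi(0)=1$, polar coordinates give
\begin{align*}
\Psi(s,u)&=e^{-(s^2+\|u\|^2)/2}\Big(1+\frac23\|u\|^2+\frac15\|u\|^4+\cdots\Big)\\
&=1+\frac1{2!}\Big(\frac{\|u\|^2}3-s^2\Big)+\frac1{4!}\Big(3s^4-2s^2\|u\|^2-\frac{\|u\|^4}5\Big)+\cdots .
\end{align*}
The forms $T_2$ and $T_4$ are the polarisations of the two brackets in the last line. Evaluate them at the vectors $v_{\mu_j}=(1,i\sqrt3\,\theta_{\mu_j})$, and write $t_{jk}=\theta_{\mu_j}\cdot\theta_{\mu_k}$. This gives
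\begin{align*}
T_2(v_{\mu_1},v_{\mu_2})&=-t_{12}-1,\\
T_4(v_{\mu_1},\dots,v_{\mu_4})&=3+\sum_{j<k}t_{jk}-\frac35\big(t_{12}t_{34}+t_{13}t_{24}+t_{14}t_{23}\big).
\end{align*}
The first expression vanishes at $(\mu,-\mu)$. At $(\mu,-\mu,\nu,-\nu)$, with $t=\theta_\mu\cdot\theta_\nu$, the second equals $3-2-\frac35(1+2t^2)=\frac25(1-3t^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} J. Benatar and R. W. Maffucci, \emph{Random waves on $\T^3$: nodal area variance and lattice point correlations}, Int. Math. Res. Not. IMRN (2019), no. 10, 3032--3075; arXiv:1708.07015.

\bibitem{Berry} M. V. Berry, \emph{Statistics of nodal lines and points in chaotic quantum billiards: perimeter corrections, fluctuations, curvature}, J. Phys. A 35 (2002), 3025--3038.

\bibitem{BSR} J. Bourgain, P. Sarnak and Z. Rudnick, \emph{Local statistics of lattice points on the sphere}, Contemp. Math. 661 (2016), 269--282.

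\bibitem{Cam} V. Cammarota, \emph{Nodal area distribution for arithmetic random waves}, Trans. Amer. Math. Soc. 372 (2019), 3539--3564; arXiv:1708.07679.

\bibitem{Duke} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. 92 (1988), 73--90.

\bibitem{DSP} W. Duke and R. Schulze-Pillot, \emph{Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. 99 (1990), 49--57.

\bibitem{ELMV} M. Einsiedler, E. Lindenstrauss, Ph. Michel and A. Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. 58 (2012), 249--313; arXiv:1109.0413.

\bibitem{EMV} J. S. Ellenberg, Ph. Michel and A. Venkatesh, \emph{Linnik's ergodic method and the distribution of integer points on spheres}, arXiv:1001.0897.

\bibitem{FPSSZ} J. Fox, J. Pach, A. Sheffer, A. Suk and J. Zahl, \emph{A semi-algebraic version of Zarankiewicz's problem}, J. Eur. Math. Soc. 19 (2017), 1785--1810.

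\bibitem{GF} E. P. Golubeva and O. M. Fomenko, \emph{Asymptotic distribution of lattice points on the three-dimensional sphere}, Zap. Nauchn. Sem. LOMI 160 (1987), 54--71.

\bibitem{KKW} M. Krishnapur, P. Kurlberg and I. Wigman, \emph{Nodal length fluctuations for arithmetic random waves}, Ann. of Math. 177 (2013), 699--737.

\bibitem{Lin} Yu. V. Linnik, \emph{On Weyl's sums}, Mat. Sbornik 12 (1943), 28--39.

\bibitem{MPRW} D. Marinucci, G. Peccati, M. Rossi and I. Wigman, \emph{Non-universality of nodal length distribution for arithmetic random waves}, Geom. Funct. Anal. 26 (2016), 926--960.

\bibitem{MRT} D. Marinucci, M. Rossi and A. P. Todino, \emph{Laguerre expansion for nodal volumes and applications}, arXiv:2312.09962.

\bibitem{MT} G. Mockenhaupt and T. Tao, \emph{Restriction and Kakeya phenomena for finite fields}, Duke Math. J. 121 (2004), 35--74.

\bibitem{Mud} A. Mudgal, \emph{Additive energies on spheres}, arXiv:2105.06925.

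\bibitem{Not} M. Notarnicola, \emph{Fluctuations of nodal sets on the 3-torus and general cancellation phenomena}, arXiv:2004.04990.

\bibitem{ORW} F. Oravecz, Z. Rudnick and I. Wigman, \emph{The Leray measure of nodal sets for random eigenfunctions on the torus}, Ann. Inst. Fourier 58 (2008), 299--335.

\bibitem{PSB} A. Palczewski, J. Schneider and A. V. Bobylev, \emph{A consistency result for a discrete-velocity model of the Boltzmann equation}, SIAM J. Numer. Anal. 34 (1997), 1865--1883.

\bibitem{Pall} G. Pall, \emph{Representation by quadratic forms}, Canad. J. Math. 1 (1949), 344--364.

\bibitem{Pla} R. L. Plackett, \emph{A reduction formula for normal multivariate integrals}, Biometrika 41 (1954), 351--360.

\bibitem{RW} Z. Rudnick and I. Wigman, \emph{On the volume of nodal sets for eigenfunctions of the Laplacian on the torus}, Ann. Henri Poincar\'e 9 (2008), 109--130; arXiv:math-ph/0702081.

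\bibitem{ST} M. Stecconi and A. P. Todino, \emph{New chaos decomposition of Gaussian nodal volumes}, arXiv:2505.22350.

\bibitem{Ven} B. A. Venkov, \emph{Elementary number theory}, Wolters-Noordhoff, Groningen, 1970.

\bibitem{XZ} G. Xie and C. Zhang, \emph{Sharp bounds for toral eigenfunctions and threefold additive energy on circles}, arXiv:2610.37423.

\end{thebibliography}

\end{document}
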